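\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\newcommand{\G}{\mathcal G}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Ee}{\mathcal E}
\newcommand{\prob}{\mathbb P}
\newcommand{\expect}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Almost Linear Spanners in Random Temporal Graphs\\ on Arbitrary Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A spanner of a temporal graph is a set of edges through which every vertex reaches every other in chronological order. In the worst case, a spanner needs $\Omega(n^2)$ edges. Casteigts, Raskin, Renken, and Zamaraev showed that this does not happen when the edges of a complete graph appear in random order: sparse spanners then exist at the threshold for temporal connectivity.

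We prove that randomness in the times is enough, whatever the underlying graph. If the edges of an \emph{arbitrary} $n$-vertex graph appear at independent uniform times, and the result is a.a.s.\ temporally connected at time $p$, then a.a.s.\ it has a spanner with $n^{1+o(1)}$ edges at time $(1+o(1))p$. The same holds for repeated contacts with arbitrary Poisson rates. Both statements follow from a theorem in which an adversary also chooses the times, up to a resolution of $n^{-o(1)}$.

A linear bound is impossible in this generality. Some Poisson networks need $\Omega(n\log n)$ edges until time $(2-\eps)p$, although $2n-2$ edges always suffice at time $2p$. Some extra time is also necessary, since $n^{3/2-o(1)}$ edges may be required at the exact moment of connectivity.
\end{abstract}

\section{Introduction}

In a temporal graph, each edge carries a time label, and a path may be used only if its labels are non-decreasing. Kempe, Kleinberg, and Kumar~\cite{KKK} asked how many edges must be kept for all vertices to still reach each other. They found examples that need $\Omega(n\log n)$ edges, and Axiotis and Fotakis~\cite{AF} found examples that need $\Omega(n^2)$. Since then, a central question has been which temporal graphs do have sparse spanners.

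The known positive results rely on the structure of the underlying graph. Temporal cliques have spanners of size $O(n\log n)$~\cite{CPS}, a bound that Balig\'acs~\cite{Bal} recently improved to $7n$. Optimal spanners exist under Dirac-type degree conditions~\cite{Dirac}. Closest to our work, Casteigts, Raskin, Renken, and Zamaraev~\cite{CRRZ} gave the edges of $K_n$ independent uniform labels in $[0,1]$. They proved that temporal connectivity and the existence of a spanner of size $(2+o(1))n$ have the same sharp threshold, $3\log n/n$, and concluded that obstructions to sparse spanners are statistically insignificant.

That conclusion concerns a network in which all pairs are equally likely to meet. Contact networks may instead have geometry, hubs, bottlenecks, and many time scales. We ask whether the conclusion holds for every network.

\subsection{Contributions}

We consider three models. In the \emph{uniform model}, the edges of an arbitrary multigraph receive independent uniform labels in $[0,1]$. In the \emph{Poisson model}, each pair of vertices meets repeatedly at its own arbitrary rate, and each contact counts as an edge. In a \emph{shuffled temporal graph of lifetime $L$}, an adversary chooses the edges and gives them labels in $\{1,\dots,L\}$, and only the ties are broken at random.

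\subsection*{Overview of the results}

Our main result needs no assumption on degrees, expansion, symmetry, or rates.

\medskip\noindent
\textbf{Theorem~\ref{th:main}} (informal). \emph{In the uniform and Poisson models, a network that is a.a.s.\ temporally connected at time $p$ a.a.s.\ has a spanner with $n^{1+o(1)}$ edges at time $(1+o(1))p$.}
\medskip

The same bound holds for every shuffled temporal graph of lifetime $n^{o(1)}$ that a.a.s.\ stays temporally connected when a small fraction of its edges is deleted at random (Corollary~\ref{cor:shuffled}). Table~\ref{tab} compares the upper bounds with our two lower bounds.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{Time} & \textbf{Lower bound} & \textbf{Upper bound} & \textbf{Reference}\\ \hline
Moment of connectivity & $\Omega(n^{3/2}/\log n)$ & $n(n-1)$ & Theorem~\ref{th:cycle}\\ \hline
$(1+o(1))p$ to $(2-\eps)p$ & $\Omega(n\log n)$ & $n^{1+o(1)}$ & Theorems~\ref{th:main}, \ref{th:lower}\\ \hline
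$2p$ & $2n-4$ & $2n-2$ & see \cite{CRRZ}\\ \hline
\end{tabular}
\caption{Worst-case size of a smallest spanner, over Poisson networks that are a.a.s.\ temporally connected at time $p$.}
\label{tab}
\end{table}

\subsection*{Significance of the results}

Theorem~\ref{th:main} shows that, in every network, a sharp threshold for temporal connectivity is also a sharp threshold for almost linear spanners. One does not need to know where the threshold lies.

The difficulty is in the factor $1+o(1)$. At time $2p$, the pivoting argument of~\cite{CRRZ} works in any network: all vertices reach one vertex during $[0,p]$, and that vertex reaches all others during $[p,2p]$. Before time $2p$, we know of no published subquadratic bound for general networks.

Our results also separate the two classical obstructions. A polynomial excess over $n$, as in~\cite{AF}, disappears just after the threshold in every network. A logarithmic excess, as in~\cite{KKK}, can persist until almost twice the threshold.

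\subsection*{Related models and questions}

On the complete graph, the uniform model has also been studied for giant components~\cite{Giant} and path lengths~\cite{BKL}. Temporal reachability has been analyzed in random geometric graphs~\cite{RGG}, stochastic block models~\cite{SBM}, and inhomogeneous random graphs~\cite{IRG}. These works locate thresholds in particular families, which is complementary to our aim. The Poisson model is asynchronous gossip, and on $K_n$ with equal rates it is the \texttt{ANY} model of~\cite{CRRZ}.

\subsection{Overview of the techniques}

The spanner is built from local pivots at several scales. Each pivot collects the nearby vertices and then grows a foremost tree for a limited time. Such hierarchies of centers are familiar from static hopsets and near-additive spanners~\cite{Coh,EP,TZ}. Three new problems arise in the temporal setting.

First, a detour to a center takes time, after which the next edge of the original path may have passed. We therefore make no attempt to preserve individual paths. We show that a foremost tree can be grown with adaptive pauses, and that, in distribution, a pause costs only its own length.

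Second, a vertex that is reached quickly may offer no quick way back. We measure closeness by the \emph{mean} passage time in first passage percolation, and prove two general facts about this metric: few edges are long, and the vertices that spread quickly are close to few centers. This gives a sparse subgraph that almost preserves the arrival time between any two given vertex sets, except with small probability.

Third, this probability is far too large for a union bound over all pairs. We cut time into windows and sparsify each one separately. If the graph stays connected when any $r$ windows are removed, then losing a pair requires $r$ separate failures, and we show that their probabilities multiply.

\subsection{Organization of the document}

Section~\ref{sec:prelim} gives the definitions. Sections~\ref{sec:pauses} and~\ref{sec:geometry} treat pauses and mean passage times, and Section~\ref{sec:sparse} combines them. Section~\ref{sec:spanners} proves the main results and Section~\ref{sec:lower} the lower bounds. Section~\ref{sec:conclusion} lists open questions.

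\section{Preliminaries}\label{sec:prelim}

Graphs are finite and undirected, and may have parallel edges. Logarithms are natural unless a base is shown. Throughout, $n$ exceeds a sufficiently large absolute constant, and a.a.s.\ means with probability tending to $1$ as $n\to\infty$.

\subsection{Temporal graphs}

A \emph{temporal graph} $\G=(G,\lambda)$ is a graph with a real label $\lambda(e)\ge0$ on each edge. A vertex $u$ \emph{reaches} $v$ if some path from $u$ to $v$ has non-decreasing labels. The last label is the \emph{arrival time} of this \emph{temporal path}, and $u$ reaches itself at time $0$. A set $U$ reaches a set $Y$ if some vertex of $U$ reaches some vertex of $Y$. The graph is \emph{temporally connected} if every vertex reaches every other, and a \emph{spanner} is a temporally connected spanning subgraph. We write $\G_I$ for the subgraph of edges with labels in $I$, and $|\Hh|$ for the number of edges of $\Hh$.

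For each vertex $c$, there is a \emph{foremost tree} that spans the vertices reached by $c$ and preserves their earliest arrival times from $c$. Reversing time gives a \emph{hindmost tree}, which spans the vertices that reach $c$ and in which they still do so (see~\cite[Section~4]{CRRZ}).

\subsection{Random temporal graphs}

In a \emph{shuffled temporal graph of lifetime $L$}, each edge $e$ has a prescribed \emph{block} $b(e)\in\{1,\dots,L\}$. The labels are independent, and $\lambda(e)$ is uniform on $[b(e)-1,b(e)]$. The \emph{uniform model} on $G$ is the case $L=1$. In the \emph{Poisson model}, the pairs $xy$ carry independent Poisson processes of rates $w_{xy}\ge0$, and each point of a process is a separate edge, labeled by its time. We write $\G^{\eps}$ for the result of deleting each edge of $\G$ independently with probability $\eps$.

\subsection{First passage percolation}

Give the edges of a graph $F$ independent exponential weights of mean $1$, and let $d_F$ be the resulting distance. Put
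\[
B_F(x,s)=\{y: d_F(x,y)\le s\},\qquad \rho_F(x,y)=\expect\, d_F(x,y).
\]
Then $\rho_F$ is a deterministic metric, infinite between components. The process $B_F(x,s)$, $s\ge0$, is a Markov chain in which a vertex joins the current set at a rate equal to its number of edges to that set. A larger starting set can only speed up the chain, so $\prob[d_F(x,y)>js]\le\prob[d_F(x,y)>s]^j$ for integers $j\ge0$. Markov's inequality and summation over $j$ give, respectively,
\begin{equation}\label{eq:tails}
\prob[d_F(x,y)>s]\le 2^{-\lfloor s/(2\rho_F(x,y))\rfloor},
\qquad
\prob[d_F(x,y)\le s]\le \frac{s}{\rho_F(x,y)}
\qquad (x\ne y).
\end{equation}

\section{Warm-up: foremost trees with pauses}\label{sec:pauses}

Measuring waiting times modulo $1$ turns increasing paths into first passage percolation. This device appears in Martinsson~\cite{Mar} and in~\cite[Section~4.2]{CRRZ}. We need a version that allows pauses.

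A \emph{timed path} is a path $x_0,e_1,x_1,\dots,e_J,x_J$ together with times $0=a_0\le a_1\le\dots\le a_J$. A \emph{pause rule} specifies a pause $\pi_j\ge0$ at $x_j$, as a measurable function of the timed path up to $x_j$. The timed path \emph{obeys} the rule if $a_{j+1}\ge a_j+\pi_j$ for all $j<J$.

\begin{lemma}\label{lem:explore}
Let $\G$ be the uniform model on $G$. Fix a nonempty vertex set $U$ and a pause rule. On the same probability space, there are independent uniform weights $\xi(e)\in[0,1)$ with the following properties.
\begin{enumerate}[(i)]
\item Each vertex with a path to $U$ in $G$ is the end of a timed path from $U$ that obeys the rule and satisfies $a_j=\dist_\xi(U,x_j)+\sum_{h<j}\pi_h$ for all $j$. If $a_J<1$, then $\lambda(e_j)=a_j$ for all $j$.
\item If all pauses are zero and $t<1$, then $U$ reaches $y$ by time $t$ if and only if $\dist_\xi(U,y)\le t$.
\end{enumerate}
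\end{lemma}

\begin{proof}
We run Dijkstra's algorithm from $U$ and define the weights as it proceeds. The vertices of $U$ are settled first, with distance $0$ and trivial timed paths. Suppose that $x$ is settled with distance $d(x)$, and that its timed path arrives at time $a$ and has pause $\pi$ at $x$. For each edge $e$ at $x$ that has no weight yet, set
\[
\xi(e)=(\lambda(e)-a-\pi)\bmod 1.
\]
If a vertex $y$ is later settled through such an edge $e$, then $d(y)=d(x)+\xi(e)$. Its timed path is that of $x$ extended by $e$, with arrival time $a+\pi+\xi(e)\equiv\lambda(e)\pmod 1$. Edges that are never inspected get $\xi(e)=\lambda(e)$.

Both the next edge to be inspected and its shift $a+\pi$ depend only on previously inspected edges. Hence the weights are independent and uniform, and (i) holds by construction.

One direction of (ii) follows from (i). For the other, let $e=xy$ satisfy $d(x)\le\lambda(e)$. Either $y$ is settled before $x$, or $\xi(e)=\lambda(e)-d(x)$. In both cases $d(y)\le\lambda(e)$. Now apply induction along a temporal path.
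\end{proof}

\begin{corollary}\label{cor:fpp}
Let $\G$ be the uniform model on $F$, and let $I\subseteq[0,1]$ be an interval of length $s\le1/2$.
\begin{enumerate}[(i)]
\item The probability that $x$ does not reach $y$ in $\G_I$ is at most $\prob[d_F(x,y)>s]$.
\item The expected number of vertices reached by $x$ in $\G_I$ is at most $\expect|B_F(x,2s)|$. The same bound holds for the vertices that reach $x$.
\end{enumerate}
\end{corollary}

\begin{proof}
After a shift or a reflection of time, $\G_I$ has the law of $\G_{[0,s]}$. Apply Lemma~\ref{lem:explore}(ii). The weight $-\log(1-\xi)$ is exponential, is at least $\xi$, and is at most $2\xi$ when $\xi\le1/2$.
\end{proof}

\section{Geometry of mean passage times}\label{sec:geometry}

In this section, $F$ is any graph with at most $n$ vertices. We omit the subscript $F$ when it is clear.

\subsection{Long edges}

The first lemma is an analog, for passage times, of Foster's theorem on effective resistances. Its proof and the next one use the standard potential for counting doublings of knowledge in gossip.

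\begin{lemma}\label{lem:foster}
We have $\sum_{e=xy\in E(F)}\rho(x,y)\le n\log_2 n$.
\end{lemma}

\begin{proof}
Give each edge a Poisson process of contacts of rate $1$. Let $K_x(t)$ be the set of vertices that reach $x$ by time $t$. The potential $\sum_x\log_2|K_x(t)|$ starts at $0$, never decreases, and is at most $n\log_2n$. A contact on $xy$ replaces $K_x$ and $K_y$ by their union. If they were disjoint, the potential grows by at least $2$, since $(a+b)^2\ge4ab$. Therefore
\[
2\sum_{e=xy}\int_0^\infty\prob[K_x(t)\cap K_y(t)=\emptyset]\,dt\le n\log_2n .
\]
As $\rho(x,y)=2\int_0^\infty\prob[d(x,y)>2t]\,dt$, it suffices to prove
\begin{equation}\label{eq:meet}
\prob[K_x(t)\cap K_y(t)\neq\emptyset]\le\prob[d(x,y)\le2t].
\end{equation}

By time reversal, the left side is the probability that the sets reached \emph{from} $x$ and from $y$ intersect by time $t$. Work in the component of $x$ and $y$. Let $a(z)$ be the earliest arrival time at $z$ from $\{x,y\}$. For an edge $f$, let $X(f)$ be the time from the first arrival at an endpoint of $f$ until the next contact on $f$. Inspecting edges in order of arrival, as in Lemma~\ref{lem:explore}, shows that these weights are independent and exponential.

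Suppose the two sets first intersect at time $\tau\le t$. This happens through a contact on an edge $f=x'y'$, where $x'$ was already reached from $x$ and $y'$ from $y$. The sets were disjoint until then, so there are paths of $X$-weight $a(x')$ from $x$ to $x'$ and $a(y')$ from $y$ to $y'$. Also $X(f)\le\tau-\min\{a(x'),a(y')\}$. The total weight is at most $2\tau$, which proves~\eqref{eq:meet}.
\end{proof}

\subsection{Vertices with large balls}

In a deterministic metric, separated points have disjoint balls. Random balls around $\rho$-separated points may overlap, but almost the same packing bound holds.

\begin{lemma}\label{lem:packing}
Let $s,m>0$, $q\in(0,1]$, and $h=\lceil4(\log_2n)/q\rceil$. Suppose that $\prob[|B(z,s)|\ge m]\ge q$ for all $z\in Z$, and that $\rho(z,z')\ge8h^2s$ for all distinct $z,z'\in Z$. Then $|Z|\le2n/(mq)$.
\end{lemma}

\begin{proof}
Suppose that $|Z|>2n/(mq)$. Given the weights, consider the vertices of $Z$ whose balls of radius $s$ have size at least $m$. Choose a maximal matching $M$ among them in which matched vertices have intersecting balls. The unmatched ones have disjoint balls, so there are at most $n/m$ of them. Thus
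\[
\expect|M|\ge\tfrac12\bigl(q|Z|-n/m\bigr)>q|Z|/4 .
\]

Take $h$ independent samples of the weights, with matchings $M_1,\dots,M_h$. Start with $K_z=\{z\}$ for $z\in Z$. In round $j$, replace $K_z$ and $K_{z'}$ by their union for each $zz'\in M_j$.

Fix $z\ne z'$. If $K_z$ and $K_{z'}$ intersect before round $j$, then a chain of at most $2h$ matched pairs joins $z$ to $z'$. Each pair is at distance at most $2s$ in its own sample. So $z$ and $z'$ are at distance at most $4hs$ when each edge receives the minimum of its $h$ weights. These minima are independent exponentials of mean $1/h$. By~\eqref{eq:tails}, the event has probability at most $\prob[d(z,z')\le4h^2s]\le1/2$.

Since $M_j$ is independent of the earlier rounds, each round increases the expectation of $\sum_{z\in Z}\log_2|K_z|$ by at least $2\cdot\frac12\expect|M|>q|Z|/4$. After $h$ rounds it exceeds $|Z|\log_2n$, which is impossible.
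\end{proof}

A ball may have large expected size only because of a rare event, such as an early contact with a hub. The next lemma shows that \emph{some} vertex then has a large ball with fair probability. The variance estimate is in the spirit of Aldous's argument for increasing set-valued processes~\cite{Ald}.

\begin{lemma}\label{lem:typical}
Let $M(s)=\max_x\expect|B(x,s)|$. For every $s>0$, some vertex $x$ satisfies
\[
\prob\bigl[|B(x,2s)|\ge M(s)/2\bigr]\ge\frac1{12\log n}.
\]
\end{lemma}

\begin{proof}
The functions $f_x(t)=\expect|B(x,t)|$ are smooth. So $M$ is Lipschitz on $[s,2s]$, and $\int_s^{2s}M'/M\le\log n$ because $1\le M\le n$. Choose $t\in(s,2s)$ at which $M$ is differentiable and $M'(t)\le M(t)(\log n)/s$. Choose $x$ with $f_x(t)=M(t)$. As $M-f_x$ has a minimum at $t$, we have $f_x'(t)=M'(t)$.

Let $P_\tau$ and $Q$ be the semigroup and the generator of the chain $S_\tau=B(x,\tau)$, and let $\phi(S)=|S|$. The martingale $(P_{t-\tau}\phi)(S_\tau)$, $0\le\tau\le t$, starts at $M(t)$ and ends at $|S_t|$. The ball around $S\cup\{y\}$ is the union of the balls around $S$ and $y$, so every jump of the martingale lies in $[0,M(t)]$. The expected sum of its jumps is
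\[
\int_0^t(P_\tau QP_{t-\tau}\phi)(\{x\})\,d\tau=t f_x'(t)\le2M(t)\log n .
\]
The variance of $|S_t|$ is the expected sum of the squared jumps, which is therefore at most $2M(t)^2\log n$. The Paley--Zygmund inequality gives
\[
\prob[|S_t|\ge M(t)/2]\ge\frac1{4(1+2\log n)}\ge\frac1{12\log n}.
\]
Finally, $S_t\subseteq B(x,2s)$ and $M(t)\ge M(s)$.
\end{proof}

\begin{corollary}\label{cor:decomp}
For all $s>0$ and $m\ge1$, there are sets $A\subseteq X\subseteq V(F)$ such that
\begin{enumerate}[(i)]
\item $\expect|B_{F-X}(x,s)|\le m$ for every $x\notin X$;
\item every $x\in X$ is within $\rho_F$-distance $s\log^5n$ of a vertex of $A$;
\item $|A|\le48(n\log n)/m$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $q=1/(12\log n)$ and $X=\{x:\prob[|B_F(x,2s)|\ge m/2]\ge q\}$. If (i) failed, Lemma~\ref{lem:typical} applied to $F-X$ would give a vertex outside $X$ that satisfies the condition defining $X$, since balls in $F$ contain those in $F-X$. Let $A$ be a maximal subset of $X$ with pairwise $\rho_F$-distances greater than $s\log^5n$. Maximality gives (ii). Lemma~\ref{lem:packing}, with radius $2s$, size $m/2$, and $h=O(\log^2n)$, gives (iii).
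\end{proof}

\section{Sparse subgraphs that preserve arrival times}\label{sec:sparse}

For nonempty vertex sets $U$ and $Y$, let $T_\Hh(U,Y)$ be the earliest arrival time from $U$ to $Y$ in $\Hh$. In this section all labels lie in $[0,1]$, and we put $T_\Hh(U,Y)=1$ if $U$ does not reach $Y$.

\begin{theorem}\label{th:window}
Let $\G$ be the uniform model on an $n$-vertex graph $G$. Let $k\le\log n$ be a positive integer and let $0<\eta\le1/2$. One can select a subgraph $\Hh\subseteq\G$, as a function of the labels, so that
\[
\expect|\Hh|\le n^{1+1/k}\left(\frac{\log^{10}n}{\eta}\right)^{k}
\quad\text{and}\quad
\expect\bigl[T_\Hh(U,Y)-T_\G(U,Y)\bigr]\le2\eta\ \text{ for all }U,Y.
\]
\end{theorem}

Put $\Lambda=(\log^{10}n)/\eta$. If $\Lambda^k\ge n$, the union of the foremost trees of all vertices will do. We therefore assume that $\Lambda^k<n$.

\subsection{Levels and local pivots}

For $1\le i\le k$, define
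\[
s_i=\Lambda^{i-k},\qquad u_i=\frac{\eta s_i}{\log^2n},\qquad r_i=\frac{\eta s_i}{\log^4n}.
\]
For $i\ge2$, these satisfy $u_i\ge r_i\ge4s_{i-1}\log^5n$.

Let $F_k=G$. For $i=k,\dots,2$, apply Corollary~\ref{cor:decomp} to $F_i$ with $s=4s_{i-1}$ and $m=n^{(i-1)/k}$. Call the resulting sets $A_i\subseteq X_i$, and put $F_{i-1}=F_i-X_i$. Finally, let $A_1=X_1=V(F_1)$.

A vertex $x\in X_i$ has \emph{level} $\ell(x)=i$, so $F_i$ is induced by the vertices of level at most $i$. Each $x\in X_i$ has a \emph{center} $c(x)\in A_i$, and
\begin{equation}\label{eq:levels}
\rho_{F_i}(x,c(x))\le r_i,\qquad
|A_i|\le48n^{1-(i-1)/k}\log n,\qquad
\max_z\expect|B_{F_i}(z,4s_i)|\le n^{i/k}.
\end{equation}
None of these objects depends on the labels.

The \emph{grid times} of level $i$ are the multiples of $u_i$ in $[0,1]$. For every level $i$, we put into $\Hh$:
\begin{enumerate}[(1)]
\item all edges $xy$ of $F_i$ with $\rho_{F_i}(x,y)>r_i$;
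\item for each $c\in A_i$ and each grid time $\tau$, a \emph{local pivot}, consisting of a hindmost tree for $c$ in $F_i$ during $[\tau-u_i,\tau]$ and a foremost tree for $c$ in $F_i$ during $[\tau,\tau+2s_i]$.
\end{enumerate}

By Lemma~\ref{lem:foster}, (1) contributes at most $(n\log_2n)/r_i$ edges. Each tree in (2) has expected size at most $n^{i/k}$. This is trivial for $i=k$, and otherwise follows from Corollary~\ref{cor:fpp}(ii) and~\eqref{eq:levels}. There are at most $2/u_i$ grid times, so
\begin{equation}\label{eq:size}
\expect|\Hh|\le\sum_{i=1}^k\frac{2n\log^5n+192\,n^{1+1/k}\log^3n}{\eta s_i}\le n^{1+1/k}\Lambda^k .
\end{equation}

Let $\Ee$ be the following event: for every $i$ and all $x,y$ with $\rho_{F_i}(x,y)\le2r_i$, the vertex $x$ reaches $y$ in $F_i$ between any two consecutive grid times of level $i$. Note that $1/u_i\le\Lambda^k<n$. Corollary~\ref{cor:fpp}(i) and~\eqref{eq:tails} give
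\begin{equation}\label{eq:E}
\prob[\overline\Ee]\le kn^3\,2^{-\lfloor(\log^2n)/4\rfloor}\le1/n\le\eta .
\end{equation}

\subsection{The pause rule}

We define the rule inductively along a timed path. For $h\le j$, say that $h$ \emph{covers} $j$ \emph{until} time $a_h+s_{\ell(x_h)}$ if the path pauses at $x_h$ and all of $x_h,\dots,x_j$ have level at most $\ell(x_h)$. The path pauses at $x_j$ for time $3u_{\ell(x_j)}$, unless some $h<j$ covers $j$ until at least $a_j+3u_{\ell(x_j)}$. In that case there is no pause.

\begin{lemma}\label{lem:pauses}
On any timed path, the pauses that start in $[0,1]$ have total length at most $\eta/2$.
\end{lemma}

\begin{proof}
Suppose that the path pauses at $x_h$ and $x_j$, both of level $i$, where $h<j$. We claim that $a_j+3u_i>a_h+s_i$. Assume otherwise. If no vertex between them has a higher level, then $h$ covers $j$ for long enough to prevent the second pause.

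Otherwise, let $x_g$ have the highest level $i'>i$ among the vertices between them. Some $g'\le g$ covers $g$ until at least $a_g+3u_{i'}$: take $g'=g$ if the path pauses at $x_g$, and use the rule if it does not. Since $\ell(x_{g'})\ge i'$, the index $g'$ also covers $j$. Moreover $a_g+3u_{i'}\ge a_h+s_i\ge a_j+3u_i$. Again the second pause is prevented, which proves the claim.

Pauses of level $i$ thus start at least $s_i/2$ apart, so at most $3/s_i$ of them start in $[0,1]$. Their total length over all levels is at most $\sum_i9u_i/s_i=9k\eta/\log^2n\le\eta/2$.
\end{proof}

\begin{lemma}\label{lem:emulate}
Assume $\Ee$. Consider a timed path that obeys the rule, has $\lambda(e_j)=a_j$ for all $j$, and satisfies $a_J+3u_k\le1$. Then $x_0$ reaches $x_J$ in $\Hh$ by time $a_J+3u_k$.
\end{lemma}

\begin{proof}
In this proof, ``reached'' means reached from $x_0$ in $\Hh$. We prove the following statement by induction on $j$, where $i=\ell(x_j)$.
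\begin{itemize}
\item[$(\mathrm A_j)$] Some vertex $y$ of $F_i$ with $\rho_{F_i}(y,c(x_j))\le2r_i$ is reached by time $a_j$.
\end{itemize}
We first show that it implies a second statement.
\begin{itemize}
\item[$(\mathrm B_j)$] Let $a_j+3u_i\le b\le1$ and $b\le b'\le b+s_i$. If $F_i$ has a temporal path from $x_j$ to $z$ with labels in $[b,b']$, possibly the trivial path, then $z$ is reached by time $b'$.
\end{itemize}
Take the grid time $\tau$ of level $i$ in $(b-2u_i,b-u_i]$, and consider the local pivot at $c(x_j)$ and $\tau$. We have $\tau-u_i\ge a_j$, so by $\Ee$ its hindmost tree leads from $y$ to $c(x_j)$ by time $\tau$. Again by $\Ee$, the center reaches $x_j$ in $F_i$ during $[\tau,\tau+u_i]$, and hence reaches $z$ in $F_i$ during $[\tau,b']$. As $b'\le\tau+2s_i$, the foremost tree also arrives at $z$ by time $b'$. This proves $(\mathrm B_j)$.

Statement $(\mathrm A_0)$ holds with $y=x_0$. Assume $(\mathrm A_0),\dots,(\mathrm A_j)$. There is an index $h\le j$ such that, with $i=\ell(x_h)$,
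\[
x_h,\dots,x_j\in V(F_i),\qquad a_{h+1}\ge a_h+3u_i,\qquad a_{j+1}\le a_{h+1}+s_i .
\]
Indeed, if $a_{j+1}\ge a_j+3u_{\ell(x_j)}$, take $h=j$. Otherwise there was no pause at $x_j$, and we take an earlier index that covers $j$ until at least $a_j+3u_{\ell(x_j)}$.

Apply $(\mathrm B_h)$ with $b=a_{h+1}$ and $b'=a_{j+1}$. It shows that $x_j$ is reached by time $a_{j+1}$. If $\ell(x_{j+1})\le i$, it shows the same for $x_{j+1}$, and $(\mathrm A_{j+1})$ holds with $y=x_{j+1}$.

It remains to consider $i'=\ell(x_{j+1})>i$. If $\rho_{F_{i'}}(x_j,x_{j+1})>r_{i'}$, then $e_{j+1}$ belongs to $\Hh$, and we again take $y=x_{j+1}$. If not, the triangle inequality lets us take $y=x_j$. This completes the induction. The lemma follows from $(\mathrm B_J)$ for the trivial path, with $b=b'=a_J+3u_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:window}]
The size bound is~\eqref{eq:size}. Fix $U$, $Y$, and $t<1-\eta$, and apply Lemma~\ref{lem:explore} with our pause rule. Suppose that $\dist_\xi(U,Y)\le t$. By Lemma~\ref{lem:pauses} and induction along the timed path to the nearest vertex of $Y$, all its arrival times are at most $t+\eta/2$. Since $3u_k\le\eta/2$, Lemma~\ref{lem:emulate} gives $T_\Hh(U,Y)\le t+\eta$ on $\Ee$.

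The law of $\xi$ does not depend on the pause rule. Hence Lemma~\ref{lem:explore}(ii) gives $\prob[\dist_\xi(U,Y)\le t]=\prob[T_\G(U,Y)\le t]$. With~\eqref{eq:E}, we obtain
\[
\prob[T_\Hh(U,Y)>t+\eta]\le\prob[T_\G(U,Y)>t]+\eta .
\]
Integrating over $t\in[0,1-\eta)$ gives $\expect T_\Hh(U,Y)\le\expect T_\G(U,Y)+2\eta$.
\end{proof}

\section{Temporal spanners}\label{sec:spanners}

We now pass from one pair of sets to all pairs of vertices at once.

\subsection{Shuffled temporal graphs}

\begin{theorem}\label{th:general}
Let $\G$ be a shuffled temporal graph of lifetime $L$ on $n$ vertices. Let $0<\eps\le1/2$, let $k\le\log n$ be a positive integer, and let $\varphi$ be the probability that $\G^\eps$ is not temporally connected. Then $\G$ has a spanner with at most
\[
n^{1+4/k}\left(\frac{L\log n}{\eps}\right)^{15k}
\]
edges, except with probability at most $(9/\eps)^{k^2}\varphi+2/\log n$.
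\end{theorem}

\begin{proof}
Put $r=k^2$ and $K=\lceil2r/\eps\rceil\le3r/\eps$. Define $\gamma$ by $(1-\gamma)(1-r/K)=1-\eps$, so that $\eps/2\le\gamma\le\eps$. Split each block into $K$ equal \emph{windows}, and number all windows $1,\dots,LK$ in order of time. The \emph{core} of a window is its initial $(1-\gamma)$-fraction. Call $\G$ \emph{robust} if, for every set $W$ of at most $r$ windows, the edges in the cores of the other windows form a temporally connected graph.

\medskip\noindent
\emph{Step 1: $\G$ is robust except with probability at most $(9/\eps)^r\varphi$.}
In each block independently, choose $r$ windows uniformly at random. Keep only the edges in the cores of the unchosen windows. Given the choice, each edge is kept independently with probability $1-\eps$, and the kept edges of each block are in uniformly random order. So the result fails to be temporally connected with probability $\varphi$.

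Any $j\le r$ given windows of one block are all chosen with probability
\[
\binom rj\Big/\binom Kj\ge\Bigl(\frac r{eK}\Bigr)^j\ge(\eps/9)^j .
\]
If $\G$ is not robust, a set $W$ witnessing this is therefore chosen entirely with probability at least $(\eps/9)^r$. This proves Step 1.

\medskip\noindent
\emph{Step 2: the construction.}
Condition on the window in which each edge lies. The windows become independent, and each is a uniform model after rescaling. Apply Theorem~\ref{th:window} to window $j$ with
\[
\eta=\frac{\eps^2n^{-3/r}}{36L}
\]
to obtain $\Hh_j$, and let $\Hh=\bigcup_j\Hh_j$. By Markov's inequality, except with probability at most $1/\log n$,
\[
|\Hh|\le LK(\log n)\,n^{1+4/k}\left(\frac{36L\log^{10}n}{\eps^2}\right)^k\le n^{1+4/k}\left(\frac{L\log n}{\eps}\right)^{15k}.
\]
The difference of arrival times in Theorem~\ref{th:window} is nonnegative, so Markov's inequality applies to it as well. For all fixed $U$ and $Y$, it gives
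\begin{equation}\label{eq:fail}
\prob[\,U\text{ reaches }Y\text{ in the core of window }j\text{, but not in }\Hh_j\,]\le\frac{2\eta}\gamma\le\frac{4\eta}{\eps}=:\theta .
\end{equation}

\medskip\noindent
\emph{Step 3: losing a pair requires $r$ failures.}
Suppose that $\G$ is robust and that $u$ does not reach $v$ in $\Hh$. Let $S_j$ be the set reached from $u$ in $\Hh_1\cup\dots\cup\Hh_{j-1}$, so that $S_1=\{u\}$ and $S_j\subseteq S_{j+1}$. We define sets $Y_j$ backwards, starting from $Y_{LK+1}=\{v\}$.
\begin{itemize}
\item If $S_j$ reaches $Y_{j+1}$ in the core of window $j$, we say that window $j$ \emph{fails}, and put $Y_j=Y_{j+1}$.
\item Otherwise, $Y_j$ is the set of vertices that reach $Y_{j+1}$ in that core.
\end{itemize}
Backward induction gives $S_j\cap Y_j=\emptyset$ for all $j$. In particular $u\notin Y_1$, so $u$ does not reach $v$ through the cores of the windows that do not fail. By robustness, more than $r$ windows fail.

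For a fixed set $W$ of $r$ windows, let $Y^W_{j}$ be the set of vertices that reach $v$ through the cores of the windows $j'\ge j$ with $j'\notin W$. For $j\in W$, let $E^W_j$ be the event that $S_j$ reaches $Y^W_{j+1}$ in the core of window $j$, but not in $\Hh_j$. If $W$ consists of the last $r$ failing windows, then $Y^W_{j+1}=Y_{j+1}$ for each $j\in W$. Since $S_{j+1}\cap Y_{j+1}=\emptyset$, all the events $E_j^W$ then occur.

\medskip\noindent
\emph{Step 4: the failure probabilities multiply.}
Fix $u$, $v$, and $W$. Reveal all windows outside $W$, which determines every set $Y^W_{j+1}$. Then reveal the windows of $W$ in increasing order. Just before window $j$ is revealed, the set $S_j$ and the earlier events $E^W_{j'}$ are determined. Thus~\eqref{eq:fail} gives $\prob[\bigcap_{j\in W}E_j^W]\le\theta^r$. The probability that $\G$ is robust and $\Hh$ is not a spanner is therefore at most
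\[
n^2\binom{LK}r\theta^r\le n^2\left(\frac{9L}\eps\cdot\frac{4\eta}\eps\right)^r=\frac1n .
\]
The bounds of Steps 2 and 4 hold for every assignment of edges to windows, and hence unconditionally. Together with Step 1, they prove the theorem.
\end{proof}

\begin{corollary}\label{cor:shuffled}
Fix $0<\eps\le1/2$. If $\G$ is a shuffled temporal graph of lifetime $n^{o(1)}$ and $\G^\eps$ is a.a.s.\ temporally connected, then $\G$ a.a.s.\ has a spanner with $n^{1+o(1)}$ edges.
\end{corollary}

\begin{proof}
Let $k\to\infty$ so slowly that $(9/\eps)^{k^2}\varphi\to0$ and $(L(\log n)/\eps)^{15k}=n^{o(1)}$.
\end{proof}

Tolerance to deletions would not be enough without random timing. To see this, replace each edge of the graph of~\cite{AF} by $\lceil3\log_2n\rceil$ parallel copies with the same label. The result a.a.s.\ survives the deletions, but its spanners still have $\Omega(n^2)$ edges.

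\subsection{Spanners at the connectivity threshold}

\begin{theorem}\label{th:main}
Let $\G$ be the uniform model on an arbitrary $n$-vertex graph, or the Poisson model on $n$ vertices with arbitrary rates. Suppose that $\G_{[0,p]}$ is a.a.s.\ temporally connected, where $p=p(n)$ is bounded away from $1$ in the uniform case. Then there is $p'=(1+o(1))p$ such that $\G_{[0,p']}$ a.a.s.\ has a spanner with $n^{1+o(1)}$ edges.

If $\G_{[0,p]}$ is temporally connected with probability at least $1-n^{-c}$ for a constant $c>0$, then the size can be taken to be $n\exp\bigl(O(\sqrt{\log n\log\log n})\bigr)$.
\end{theorem}

\begin{proof}
Let $\varphi$ be the probability that $\G_{[0,p]}$ is not temporally connected, and put $p'=p/(1-\eps)$. In both models, the labels of $\G_{[0,p']}$ are independent and uniform once we condition on its underlying graph. Also, deleting each edge with probability $\eps$ gives the law of $\G_{[0,p]}$, up to a rescaling of time. Apply Theorem~\ref{th:general} with $L=1$ and average over the underlying graph. We obtain a spanner with at most $n^{1+4/k}((\log n)/\eps)^{15k}$ edges, except with probability at most $(9/\eps)^{k^2}\varphi+2/\log n$.

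For the first statement, take $\eps=1/k$, and let $k\le\log\log n$ tend to infinity so slowly that $(9k)^{k^2}\varphi\to0$. For the second, take $k=\lceil\sqrt{\log n/\log\log n}\,\rceil$ and $\eps=1/\log\log n$, so that $(9/\eps)^{k^2}=n^{o(1)}$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Both examples are in the Poisson model, with equal rates on the edges of a graph of bounded degree. Here we call the edges of the temporal graph \emph{contacts}.

\subsection{The moment of connectivity}

\begin{theorem}\label{th:cycle}
Consider the Poisson model on a cycle of even length $n$. At the first moment of temporal connectivity, a.a.s.\ every spanner has $\Omega(n^{3/2}/\log n)$ contacts.
\end{theorem}

\begin{proof}
Take rate $1$ and put $\sigma=\sqrt n\log n$. The fastest traversal of a directed arc of $j$ edges, from a given starting time, takes a sum of $j$ independent exponential times. By Chernoff's bound, a.a.s.\ this sum lies in $[j-\sigma,j+\sigma]$ for all arcs and all integer starting times in $[0,n]$. Then $\G_{[0,n/2+\sigma]}$ is temporally connected, and it suffices to bound the size of its spanners.

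Suppose that a temporal path between antipodal vertices crosses its $j$-th edge at time $\tau$. Its first $j$ edges give $\tau\ge j-\sigma$. The remaining edges give $\lfloor\tau\rfloor+(n/2-j)-\sigma\le n/2+\sigma$, so $\tau\le j+2\sigma+1$. Hence two such paths share no contact if they run in the same direction and start at least $4\sigma$ apart on the cycle. Every spanner thus contains $\Omega(n/\sigma)$ disjoint sets of $n/2$ contacts.
\end{proof}

\subsection{Superlinear spanners until twice the threshold}

\begin{theorem}\label{th:lower}
For every $\eps\in(0,1)$, there are arbitrarily large graphs of bounded degree, and times $p$, such that in the Poisson model a.a.s.\ $\G_{[0,p]}$ is temporally connected and every spanner of $\G_{[0,(2-\eps)p]}$ has $\Omega(n\log n)$ contacts.
\end{theorem}

\begin{proof}
Let $\beta=\eps/20$. Fix an even $\Delta$ with $\Delta^\beta\ge256$ and $\log\Delta/\log(\Delta-1)<1+\beta$. A random $\Delta$-regular graph on $N$ vertices a.a.s.\ has diameter $(1+o(1))\log N/\log(\Delta-1)$~\cite{BF}. Its nontrivial eigenvalues a.a.s.\ have absolute value at most $2\sqrt{\Delta-1}+o(1)$~\cite{Fri}. Fix such a graph $\Gamma$, and put $D=\log N/\log\Delta$.

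Replace each edge of $\Gamma$ by a path of $m$ edges, where $m$ is a large constant depending on $\Delta$ and $\beta$. The new graph has $n=\Theta(N)$ vertices. Give each edge rate $m$, and set $p=(1+2\beta)D$. Any two vertices are joined by a path with at most $(1+\beta)Dm$ edges. By Chernoff's bound, this path fails to be traversed by time $p$ with probability $e^{-\Omega_\beta(mD)}$, which is at most $N^{-3}$ for large $m$. So $\G_{[0,p]}$ is a.a.s.\ temporally connected.

Let $t=(2-\eps)p\le(2-\eps+4\beta)D$, and cover $[0,t]$ by at most $2D$ unit \emph{slots}. A temporal path between vertices of $\Gamma$ consists of \emph{hops}, one for each edge of $\Gamma$ that it uses. A hop is \emph{fast} if its first and last contacts are less than $1-\beta$ apart.

Consider a given edge of $\Gamma$, a direction, and a slot. The expected number of possible first contacts is $m$, and each of them starts a fast hop with probability $e^{-\Omega_\beta(m)}$. So for large $m$, a fast hop starts there with probability at most $\Delta^{-6/\beta}$. These events are independent for distinct edges of $\Gamma$.

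For each $h\le3D$, there are at most $N^4$ paths of length $h$ in $\Gamma$, at most $2^{5D}$ non-decreasing sequences of $h$ slots, and at most $2^{3D}$ subsets of hops. Since $2^{8D}\le N$ and $(\Delta^{-6/\beta})^{\beta D}=N^{-6}$, a.a.s.\ every temporal path in $\G_{[0,t]}$ with at most $3D$ hops has fewer than $\beta D$ fast hops. Its number of hops is then at most
\[
\frac t{1-\beta}+\beta D\le(2-\eps+8\beta)D=:h_0<2D .
\]
Considering prefixes, we see that no temporal path has more than $h_0$ hops.

Now let $\Hh\subseteq\G_{[0,t]}$ have at most $\beta ND/\sqrt\Delta$ contacts. Let $A_j$ be the set of vertices of $\Gamma$ incident with a contact of $\Hh$ in slot $j$. Call the slot \emph{busy} if $|A_j|>N/\sqrt\Delta$. Each contact touches at most one vertex of $\Gamma$, so at most $\beta D$ slots are busy. On any temporal path, at most two hops that are not fast start in the same slot. Hence at most $3\beta D$ of its hops start in busy slots.

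Let $M$ be the adjacency matrix of $\Gamma$, and let $P_j$ be the coordinate projection onto $A_j$. We always have $\|P_jMP_{j'}\|\le\Delta$. If neither slot is busy, then
\[
\|P_jMP_{j'}\|\le\frac\Delta N\sqrt{|A_j||A_{j'}|}+2\sqrt\Delta\le3\sqrt\Delta .
\]
Fix the starting slots $j_1\le\dots\le j_h$ of the hops, at most $3\beta D$ of which are busy. The number of paths of $\Gamma$ that $\Hh$ realizes with these slots is at most
\[
\Delta\,\mathbf 1^{\mathsf T}P_{j_1}MP_{j_2}\cdots MP_{j_h}\mathbf 1
\le\Delta N\,(3\sqrt\Delta)^{h_0}\,\Delta^{3\beta D},
\]
because at most $6\beta D$ consecutive pairs of slots involve a busy one. There are at most $2D\cdot2^{4D}$ choices for $h$ and the slots, and $2^{4D}3^{2D}\le N^\beta$. So the number of ordered pairs of distinct vertices of $\Gamma$ connected by $\Hh$ is at most
\[
2D\Delta\,N^{2-\eps/2+8\beta}=o(N^2).
\]
Thus $\Hh$ is not a spanner, and every spanner has more than $\beta ND/\sqrt\Delta=\Omega(n\log n)$ contacts.
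\end{proof}

\section{Concluding remarks and open questions}\label{sec:conclusion}

We have shown that, just above the connectivity threshold, the smallest spanner of any network with random times has size $n^{1+o(1)}$, and that it can be superlinear. The lower-order factor remains open.

\begin{conjecture}
Fix $\eps>0$. If a Poisson network is a.a.s.\ temporally connected at time $p$, then it a.a.s.\ has a spanner with $O_\eps(n\log n)$ contacts at time $(1+\eps)p$.
\end{conjecture}

Our upper bounds cover simple underlying graphs, but both lower bounds use repeated contacts. It would be interesting to find the right analogs for simple graphs.

Finally, Theorem~\ref{th:main} assumes connectivity with probability $1-o(1)$. In networks with narrow bottlenecks, the time $T$ at which connectivity first holds need not be concentrated. We do not know whether an almost linear spanner a.a.s.\ exists by the random time $(1+o(1))T$ in that case too.

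\end{document}
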